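# Uniform Completeness of Delay and Variable Minimization for Streaming String Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Jecker, Löding and Winter proved that equivalent deterministic streaming string transducers (SSTs) are equivalent up to a bounded delay, where the bound is computed from both machines. We extend their theorem to finite-valued non-deterministic SSTs and make it *uniform*: the bound can be computed from one machine alone, provided the other may be replaced by a non-deterministic machine with no more variables. Consequently, the minimal number of variables of a functional or finite-valued non-deterministic SST is computable. We then show that uniformity fails if the replacement must be deterministic. For every fixed $m\ge 7$, it is undecidable whether a deterministic SST with $m+1$ variables is equivalent to a deterministic SST with $m$ variables.

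## 1 Introduction

A streaming string transducer reads its input once and assembles its output in finitely many variables, which can be extended and concatenated but not copied [2]. The number of variables is a basic measure of the resources that a transduction needs. It is hard to minimize because equivalent transducers can build the same output in very different ways. This paper studies the following question:

> *Can the variables of a transducer be minimized while changing the way it builds its output only by a computable amount?*

**Delay.** Filiot, Jecker, Löding and Winter [14] compare two runs by cutting their common output into powers of words of length at most $\ell$. The runs have delay at most $k$ if, at all times and to the left of each cut, the numbers of letters they have produced differ by at most $k$. A finite automaton can check this condition. Their *completeness theorem* states that equivalent deterministic SSTs have bounded delay, for some $k$ and $\ell$ depending on both machines. For finite transducers, completeness also holds in the finite-valued case [13]. Delay was later used to decompose finite-valued SSTs into deterministic ones [12].

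**Variable minimization.** Variables can be minimized up to a given delay [14]. The completeness theorem does not say which delay to use, since its bounds depend on the unknown minimal transducer. Whether suitable bounds are computable is left open in [14].

Minimization is known to be decidable for additive cost register automata [3], for deterministic transducers that only append to their variables [11], and for functional non-deterministic SSTs that do not concatenate variables [4]. Determinization of one-variable transducers that prepend and append is studied in [18]. The recent work [9] studies a different, algebraic notion of minimality. Register minimization is undecidable for min-plus cost register automata [1], which can take minima of registers.

**Contributions.** We first extend completeness to finite-valued SSTs (Theorem 3). Our main positive result is that the bounds can be made independent of the second machine (Theorem 4). This solves variable minimization for functional and finite-valued non-deterministic SSTs with unrestricted concatenation. For deterministic SSTs, we prove that minimization is undecidable and that the bounds sought in [14] are not computable (Theorem 5).

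**Techniques.** For the positive result, we show that saving variables comes down to choosing, for each periodic part of the output, whether to build it from the left or from the right. Obstructions to such a choice form a regular language. A pumping lemma turns a sufficiently strong obstruction into arbitrarily strong ones. Its proof uses factorization forests, as in earlier work on boundedness [20] and on two-way transducers [5].

For the negative result, we make a deterministic transducer bet, with one spare variable, on the next input bit. Winning once frees enough memory to handle all further input. Hence the only difficult bit sequence is the one that defeats every bet, and the transducer chooses this sequence through its bets. We arrange that it must encode a solution of a Post correspondence problem.

## 2 Preliminaries

**Periods.** An integer $p\ge1$ is a *period* of a word $x$ if $x[i]=x[i+p]$ whenever both letters exist. The least period is denoted $\mathsf{per}(x)$, so $\mathsf{per}(x)\le\max(1,|x|)$. A period $p$ is inherited by factors, and it survives the deletion of a factor whose length is a multiple of $p$.

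We use the Fine–Wilf theorem [15] in the following form. Let $|x|\ge p+q$. If $\alpha x$ has period $p$ and $x\beta$ has period $q$, then $\alpha x\beta$ has period $\gcd(p,q)$. The same holds if $\alpha x\beta$ has period $p$ and $x$ has period $q$.

**Substitutions.** Let $\mathcal X$ be a finite set of variables containing an output variable $O$. A *substitution* is a map $\sigma:\mathcal X\to(\mathcal X\cup\Sigma)^*$ such that each variable occurs at most once in all the images together. It extends to a morphism fixing $\Sigma$. The output of a sequence $\sigma_1\cdots\sigma_j$ is $(\sigma_\varepsilon\circ\sigma_1\circ\dots\circ\sigma_j)(O)$, where $\sigma_\varepsilon$ erases all variables.

**Streaming string transducers.** A *non-deterministic streaming string transducer* (NSST) is a finite automaton with a substitution on each transition and each final state. It is an *SST* if the automaton is deterministic. We regard an accepting run as a word of *steps*: its transitions, followed by its final state. Each step carries a substitution, and the accepting runs form a regular language.

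The relation $R(T)$ consists of the input/output pairs of the accepting runs of $T$. We write $T\equiv T'$ if $R(T)=R(T')$. An NSST is *finite-valued* if the number of outputs per input is bounded.

**Origins and width.** The *origin* $o(i)$ of output position $i$ is the number of the step that creates it [10]. For any finite sequence $o$ of positive integers, put
$$P_t(o)=\{i\mid o(i)\le t\}.$$
The *width* of $o$ is the largest number of maximal intervals in a set $P_t(o)$. It exceeds $m$ iff, for some $t$, there are $2m+1$ entries that are alternately $\le t$ and $>t$ from left to right. The content of a variable occupies an interval of the output or is discarded. So the origins of a run with $m$ variables have width at most $m$.

**Logic.** SSTs and monadic second-order (MSO) transductions effectively define the same functions, with the same origins [2, 10]. In particular, an MSO formula over a run can quantify over output positions and sets of them, and can refer to their letters, order and origins.

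## 3 Delay measure

**Blocks, cuts.** Fix $\ell\ge1$. Split a word $w$ into *blocks* by repeatedly removing the longest prefix that is a power of a word of length at most $\ell$. The last positions of the blocks are the *$\ell$-cuts* of $w$. A periodic factor has cuts only near its ends.

**Lemma 1.** *If $w[a,b]$ has a period $p\le\ell$, then no $\ell$-cut $j$ satisfies $a+2\ell\le j\le b-\ell$.*

*Proof.* Suppose the block $w[i,j]$ ends at such a cut, and is a power of a word of length $q\le\ell$. If $i\ge a$, the longest prefix of $w[i,b]$ of length divisible by $p$ is a power of a word of length $p$, and it ends after $b-p\ge j$. If $i<a$, Fine–Wilf shows that $w[i,b]$ has period $q$, so $w[i,j+q]$ is a power of a word of length $q$. Both cases contradict the maximality of the block. ∎

**Delay.** For two origin sequences $o,o'$ of the same word $w$, the delay of [14] is
$$\mathsf{delay}_\ell(o,o')=\max_{j,t}\Big|\,|P_t(o)\cap[1,j]|-|P_t(o')\cap[1,j]|\,\Big|,$$
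where $j$ ranges over the $\ell$-cuts of $w$ and $t$ over $\mathbb N$. It is $0$ if $w$ is empty. We write $T\equiv_{k,\ell}T'$ if every accepting run of either machine is matched by an accepting run of the other with the same input, the same output, and $\mathsf{delay}_\ell\le k$.

**Theorem 2** ([14]).

1. *If two SSTs are equivalent, then they are related by $\equiv_{k,\ell}$ for some $k,\ell$.*
2. *Given $k,\ell$ and a finite set $\mathcal S$ of substitutions, one can construct a finite automaton over $\mathcal S\times\mathcal S$ accepting the pairs of sequences with equal outputs and $\mathsf{delay}_\ell\le k$.*
3. *Given $k,\ell$, the relation $\equiv_{k,\ell}$ is decidable for NSSTs.*

We can now state our results.

**Theorem 3 (Finite-valued completeness).** *Given finite-valued NSSTs $T_1,T_2$, one can compute $k,\ell$ such that $T_1\equiv T_2$ iff $T_1\equiv_{k,\ell}T_2$.*

These bounds must depend on both machines, since $T_2$ can hold a long part of its output in its state. The next theorem shows that, beyond a computable amount, delay does not save variables.

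**Theorem 4 (Uniform completeness).** *Given a finite-valued NSST $T$, one can compute $k,\ell$ such that the following are equivalent for every $m\ge1$:*

1. *$T\equiv T'$ for some NSST $T'$ with at most $m$ variables;*
2. *$T\equiv_{k,\ell}T''$ for some NSST $T''$ with at most $m$ variables.*

*The least such $m$ and a corresponding $T''$ are computable. If $T$ is deterministic, $T''$ can be chosen unambiguous.*

**Theorem 5 (Undecidability).** *Fix $m\ge7$. It is undecidable whether a given SST $T$ with $m+1$ variables is equivalent to an SST with $m$ variables. Moreover, no algorithm computes from $T$ a number $k$ such that, if such an SST exists, then $T\equiv_{k,\ell}T'$ for some $\ell$ and some SST $T'$ with $m$ variables.*

Section 4 proves Theorems 3 and 4, and Section 5 proves Theorem 5.

## 4 Completeness and uniformity

### 4.1 Completeness for finite-valued transducers

We match the runs of the two transducers in a regular way. The following lemma combines two known ideas: encoding words by matrices (see [8]), and using the irreducible components of an invariant as states [6, 7].

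**Lemma 6.** *Let $U,U_1,\dots,U_r$ be SSTs with $R(U)\subseteq\bigcup_iR(U_i)$. The domain of $U$ is a union of regular languages $Z_1,\dots,Z_r$ such that $U_i$ is defined and agrees with $U$ on $Z_i$.*

*Proof.* Make the underlying automata complete, and embed the monoid of output words into the $2\times2$ integer matrices. A joint configuration of the transducers is then a point in a finite disjoint union of complex affine spaces, one for each tuple of states. Give this union the Zariski topology. Each input letter acts polynomially on each space, hence continuously.

Let $V$ be the closure of the set of reachable configurations. It has finitely many irreducible components. Each letter maps $V$ into $V$, and therefore maps each component into some component. Choose one such target for every component and letter, and choose a component containing the initial configuration. This defines a deterministic finite automaton whose state $V_u$ after reading $u$ contains the configuration reached on $u$.

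Let $E_0$ be the set of configurations in which $U$ rejects. Let $E_i$ be the set in which $U$ and $U_i$ accept with equal output matrices. These sets are closed and cover the reachable configurations, so they cover $V$. By irreducibility, each component lies in one of them. Take $Z_i=\{u\mid V_u\subseteq E_i\}$. ∎

*Proof of Theorem 3.* Suppose $T_1\equiv T_2$. Every finite-valued NSST is equivalent to a finite union of SSTs [12], so write $R(T_2)=\bigcup_iR(U_i)$. The map from accepting runs of an NSST to their outputs is computed by an SST. We can also apply each $U_i$ to a run, by feeding it the input of that run.

By Lemma 6, the accepting runs of $T_2$ are covered by regular sets $Z_i'$ on which their output agrees with $U_i$. Restrict $U_i$ to the inputs of runs in $Z_i'$. The restricted SSTs still have union $R(T_2)$. By Lemma 6 again, the accepting runs of $T_1$ are covered by regular sets $Z_i$ on which their output agrees with the restricted $U_i$.

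Pair each run in $Z_i$ with all runs in $Z_i'$ on the same input. This gives a regular set of pairs with equal inputs and outputs, in which every accepting run of $T_1$ occurs. Add the pairs obtained by exchanging the roles of $T_1$ and $T_2$.

Consider two SSTs whose domain is the resulting set. One applies the substitutions of the run of $T_1$, and the other those of the run of $T_2$. They are equivalent, so Theorem 2(1) gives $T_1\equiv_{k,\ell}T_2$ for some $k,\ell$.

Finally, equivalence of finite-valued NSSTs is decidable [17]. If it holds, we search for $k,\ell$ using Theorem 2(3). If it fails, any $k,\ell$ will do. ∎

### 4.2 Uniformity of the bounds

Fix a finite-valued NSST $T$ with $n$ variables.

**Certificates.** Consider an accepting run of $T$ with output $w$ and origins $o$. A *certificate* on this run consists of:

- a partition of the positions of $w$ into consecutive non-empty intervals $C_1,G_1,C_2,\dots,G_{r-1},C_r$, called *cells* and *gaps*;
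- for each $b$, non-empty intervals $E_b,F_b\subseteq C_b$ such that $s_b:=\max o(E_b)$ is at most $e_b:=\min o(F_b)$.

Thus $E_b$ is finished at time $s_b$, and $F_b$ is not started before time $e_b$.

An *orientation* is a sequence of $2r$ numbers obtained by listing, for $b=1,\dots,r$, either $s_b,e_b$ or $e_b,s_b$. The certificate is *$m$-hard* if all its orientations have width greater than $m$. Its *strength* is the minimum of all the numbers $|E_b|$, $|F_b|$ and $\mathsf{per}(w[G_b])$.

Two lemmas relate certificates to variables.

**Lemma 7.** *If $T$ is equivalent to an NSST with at most $m$ variables, then the $m$-hard certificates have bounded strength.*

**Lemma 8.** *Let $L\ge1$, and put*
$$D=(2n+1)L+1,\qquad k=2n\big((n+3)L+1\big)+D+3L+1.$$
*Suppose that no $m$-hard certificate has strength greater than $L$. Then for every accepting run $\rho$ of $T$, with origins $o$, there is a sequence $o'$ with values in $[1,|\rho|]$, width at most $m$, and $\mathsf{delay}_L(o,o')\le k$.*

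A pumping lemma makes the bound of Lemma 7 computable. A *zone* of a word over $\Gamma\cup\{\#\}$ is a word $x\in\Gamma^*$ such that $\#x\#$ is a factor.

**Lemma 9.** *Given an SST $U$ with output alphabet $\Gamma\cup\{\#\}$, one can compute $L\ge1$ with the following property. If all zones of some output of $U$ have least period greater than $L$, then for every $N$, all zones of some output have least period greater than $N$.*

Lemma 9 is proved in Appendix A. We first derive the theorem, and then prove Lemmas 7 and 8.

*Proof of Theorem 4.* Condition 2 implies condition 1, and for $m\ge n$ we can take $T''=T$. So consider $m<n$.

Encode a certificate by labelling the letter occurrences in the substitutions of its run. The label says whether the output position lies in a cell or a gap, in some $E_b$, and in some $F_b$. The encodings of $m$-hard certificates are MSO-definable, for the following reasons:

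- $s_b\le t$ says that all positions of $E_b$ have origin at most $t$;
- $e_b\le t$ says that some position of $F_b$ has origin at most $t$;
- an orientation is given by a set of cells;
- width greater than $m$ is witnessed by a time and $2m+1$ entries.

Map each such encoding to a list, delimited by $\#$, of all the words $w[G_b]$, $10^{|E_b|-1}$ and $10^{|F_b|-1}$. This is an MSO transduction, so it is computed by an SST. The minimum of $\mathsf{per}$ over the zones of the list is the strength of the certificate.

Let $L$ be at least the constant of Lemma 9 for each of these SSTs, $m<n$. Put $\ell=L$ and take $k$ from Lemma 8. Both numbers are computed from $T$ alone.

Let $c$ bound the number of letters in a substitution of $T$. Let $\mathcal S_m$ be the finite set of substitutions with at most $c+2k$ letters over $m$ fixed variables of $T$, including $O$. Define an NSST $T_m$ that guesses an accepting run $\rho$ of $T$ on its input and a sequence $\mu\in\mathcal S_m^{|\rho|}$. It checks with Theorem 2(2) that they have equal outputs and $\mathsf{delay}_\ell\le k$, and it performs the substitutions $\mu$. By construction, every accepting run of $T_m$ is matched by one of $T$.

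Assume condition 1. By Lemma 7 the $m$-hard certificates have bounded strength, so by Lemma 9 their strength is at most $L$. Given an accepting run $\rho$ of $T$, take $o'$ from Lemma 8.

At time $t$, store the maximal intervals of $P_t(o')$ in distinct variables, with the leftmost in $O$. Each is a concatenation of maximal intervals of $P_{t-1}(o')$ and new letters. This defines a sequence $\mu$ of substitutions over $m$ variables, with the same output as $\rho$ and with origins $o'$. Since the last output position is a cut, each step creates at most $c+2k$ letters. So $\rho$ is matched by a run of $T_m$, and $T\equiv_{k,\ell}T_m$.

Thus, for $m<n$, both conditions are equivalent to $T\equiv_{k,\ell}T_m$, which is decidable. If $T$ is deterministic, we keep only the lexicographically least $\mu$ for each input. This is a regular restriction, and it yields an unambiguous transducer. ∎

*Proof of Lemma 7.* Let $T'\equiv T$ have at most $m$ variables. By Theorem 3, $T\equiv_{k',\ell'}T'$ for some $k',\ell'$. Take a certificate of strength greater than $\max(2k',\ell')$, and let $o'$ be the origins of a matching run of $T'$. We show that the certificate is not $m$-hard.

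Blocks have a period at most $\ell'$, so no gap lies inside a block. Hence each $G_b$ contains an $\ell'$-cut $j_b$. Put $j_0=0$, $j_r=|w|$ and $I_b=(j_{b-1},j_b]$, so that $C_b\subseteq I_b$. For all $t$,
$$\big|\,|P_t(o)\cap I_b|-|P_t(o')\cap I_b|\,\big|\le2k'.$$
Since $|E_b|>2k'$, taking $t=s_b$ gives $i_b\in I_b$ with $o'(i_b)\le s_b$. Since $|F_b|>2k'$, taking $t=e_b-1$ gives $i_b'\in I_b$ with $o'(i_b')\ge e_b$. Choose the orientation that lists $s_b$ first iff $i_b\le i_b'$.

Fix $t$, and map the two entries of cell $b$ to positions as follows:

- if $t<s_b$, map both to $i_b'$;
- if $t\ge e_b$, map both to $i_b$;
- otherwise, map $s_b$ to $i_b$ and $e_b$ to $i_b'$.

This map is non-decreasing, and an entry is at most $t$ iff its image lies in $P_t(o')$. So the width of the orientation is at most that of $o'$, which is at most $m$. ∎

*Proof of Lemma 8.* Let $w$ be the output of $\rho$. If $|w|<D$, a constant $o'$ works. Assume $|w|\ge D$.

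*Choosing cells.* A *defect* is an interval of length $2L+1$ whose content has least period greater than $L$. Let $G_b$ be the leftmost defect that leaves at least $D$ positions between itself and $G_{b-1}$ (or the start of $w$), and at least $D$ positions to its right. Stop when there is none. The remaining intervals are the cells, and each has length at least $D$.

The *core* of a cell is what remains after removing its first $D$ and last $D$ positions. By the choice of gaps, a core contains no defect. Applying Fine–Wilf to successive intervals of length $2L+1$ shows that a core has length at most $2L$ or a period at most $L$.

Write $C_b\cup G_b=J_b=(j_{b-1},j_b]$, where $G_r=\emptyset$. By Lemma 1,
$$\text{every $L$-cut is within distance $D+3L+1$ of some $j_b$, $0\le b\le r$.}\tag{1}$$

*Completing the certificate.* Among the intervals of length $L+1$ in $C_b$, let $E_b$ minimize the largest origin, and let $F_b$ maximize the smallest origin. Recall that $P_t(o)$ has at most $n$ maximal intervals, and its complement at most $n+1$. Therefore
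$$|C_b\cap P_t(o)|\le nL\ \text{ for }t<s_b,\qquad |C_b\setminus P_t(o)|\le(n+1)L\ \text{ for }t\ge e_b.\tag{2}$$
If $e_b<s_b$, both bounds apply to $t=e_b$ and give $|C_b|<D$, a contradiction. So we have a certificate of strength greater than $L$. By assumption, it has an orientation of width at most $m$.

*Defining $o'$.* In $J_b$, raise all origins below $s_b$ to $s_b$, and lower all origins above $e_b$ to $e_b$. Then sort these values, increasingly if the orientation lists $s_b$ first and decreasingly otherwise. On $J_b$, the resulting sequence $o'$ is monotone, and its first and last values are the two entries of the orientation. So $o'$ has the same width as the orientation.

Now compare $|J_b\cap P_t(o)|$ with $|J_b\cap P_t(o')|$. They are equal if $s_b\le t<e_b$. They are also equal if $J_b$ is contained in $P_t(o)$ or disjoint from it, which holds for all but at most $2n$ indices $b$. In the remaining cases, (2) shows that they differ by at most $(n+1)L+|G_b|\le(n+3)L+1$.

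Hence the two counts on $[1,j_b]$ differ by at most $2n((n+3)L+1)$. Moving the right endpoint by one position changes the difference by at most one. By (1), $\mathsf{delay}_L(o,o')\le k$. ∎

## 5 Variable minimization for deterministic transducers

We now prove Theorem 5. The only fact about delay needed for undecidability is elementary.

**Lemma 10.** *For equivalent SSTs $T,T'$ there is a constant $K$ with the following property. For every input $uv$ in their domain and every letter $\alpha$, the numbers of output letters $\alpha$ with origin at most $|u|$ in $T$ and in $T'$ differ by at most $K$.*

*Proof.* Record the two states reached on $u$, and the two sets of variables whose contents after $u$ reach the output on $uv$. For each of the finitely many records that occur, fix one suffix $v_0$ realizing it. Replacing $v$ by $v_0$ changes neither number. On $uv_0$ the outputs are equal, and boundedly many letters are created after $u$. ∎

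**The source problem.** An instance of the modified Post correspondence problem consists of pairs $(g_0,h_0),\dots,(g_p,h_p)$ of non-empty words over an alphabet $\Lambda$, with $p\ge1$. It is *positive* if $g_0g_{i_1}\cdots g_{i_j}=h_0h_{i_1}\cdots h_{i_j}$ for some $j\ge0$ and indices in $[1,p]$. This property is undecidable [16].

Encode index $i$ by the bits $1^{i-1}0$. A bit string is *complete* if it consists of such codes followed by $1^p$. For a prefix $\gamma$ of a complete string, put $g(\gamma)=g_0g_{i_1}\cdots g_{i_j}$, where $i_1,\dots,i_j$ are the indices whose codes have been read entirely. Define $h(\gamma)$ likewise. The instance is positive iff $g(\gamma)=h(\gamma)$ for some complete $\gamma$.

**The function.** All letters introduced below are outside $\Lambda$. A *play* is a word $R_0R_1\cdots R_jR_{\rm end}$, where
$$
\begin{aligned}
R_0&\in z_0^*\,b^*c^*d^*e^*a_0^*,\\
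R_i&\in z_{i\bmod2}^*\;\triangleright\;b^*c^*d^*a_0^*a_1^*\;\beta_i\;e^*\qquad(1\le i\le j),\\
R_{\rm end}&\in x^*y^*,
\end{aligned}
$$
and the bit string $\beta_1\cdots\beta_j$ is complete. Each starred letter contributes a possibly empty *stretch*. We name the stretches by writing
$$R_i=Z\triangleright BCDA_0A_1\,\beta_i\,E,\qquad R_{\rm end}=XY.$$
The *results* of round $0$ are its six stretches. The results of round $i\ge1$ are the two words
$$BZCA_{\beta_i}\qquad\text{and}\qquad DZEA_{\beta_i}.$$

A play has three kinds of *checkpoints*, each of which *offers* some words. Below, $\gamma$ denotes the bits read so far.

| Checkpoint | Position | Offered words |
|---|---|---|
| I | just before $\triangleright$ in $R_i$ | the results of round $i-1$, $Z$, $g(\gamma)$ |
| II | just before $\beta_i$ | $BZC$, $DZ$, $A_0$, $A_1$ |
| III | at the end | the results of round $j$, $Xg(\gamma)Y$, $Xh(\gamma)Y$ |

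The function $f$ reads a prefix of a play ending at a checkpoint, followed by a fresh *query* letter naming an offered word. It outputs that word. The symbols $\triangleright$ and the bits determine the kind of checkpoint, so $f$ is well defined, and its domain is regular.

**Lemma 11.** *One can construct an SST $T$ for $f$ with $8$ variables. If the instance is positive, some SST with $7$ variables computes $f$.*

*Proof.* We first describe a *free mode* that uses seven variables. It can start at any $\triangleright$ at which two copies of $Z$ are stored and $g(\gamma),h(\gamma)$ are available, in variables or in the state.

Two variables maintain $g(\gamma)$ and $h(\gamma)$. The copies of $Z$ are extended to $BZC$ and $DZE$. Two more variables receive $A_0$ and $A_1$, and one of these is released when the bit is read. Five variables are now occupied, which leaves two for copies of the next $Z$. At the next $\triangleright$, the old results are discarded and the procedure repeats. In $R_{\rm end}$, the letters $x$ and $y$ are added around both $g(\gamma)$ and $h(\gamma)$. Every offered word is a concatenation of distinct variables.

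The SST $T$ stores the six stretches of $R_0$ and two copies of the first $Z$. It enters free mode at the first $\triangleright$.

Now let $\gamma^*$ be complete with $g(\gamma^*)=h(\gamma^*)$. While $\gamma$ is a prefix of $\gamma^*$, the seven-variable SST keeps $\gamma$ in its state and stores each stretch that is still needed in a separate variable. At checkpoint I, it thus holds six old stretches and $Z$. After $\triangleright$, it stores $Z,B,C,D,A_0,A_1$ and a second copy of $A_{1-\delta}$, where $\delta$ is the next bit of $\gamma^*$.

- If the next input bit is $\delta$, six variables hold $Z,B,C,D,A_\delta,E$. The seventh receives the next $Z$ or, if $\gamma=\gamma^*$, the word $Xg(\gamma)Y=Xh(\gamma)Y$.
- If it is $1-\delta$, five variables suffice for $B$, $D$, $Z$, $CA_{1-\delta}$ and $EA_{1-\delta}$. The state still knows $\gamma$. If $\gamma$ is complete, the other two variables receive $Xg(\gamma)Y$ and $Xh(\gamma)Y$. Otherwise they receive copies of the next $Z$, and the SST enters free mode at the next $\triangleright$. ∎

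For an SST $T'$ computing $f$, let $\kappa(T')$ be the largest number of output positions that a run creates in its last two steps. These steps are the query and the final substitution.

**Lemma 12.** *If an SST $T'$ with $7$ variables computes $f$, then some complete $\gamma$ satisfies $g(\gamma)=h(\gamma)$ and $|g(\gamma)|\le\kappa(T')$.*

*Proof.* Put $\kappa=\kappa(T')$, take $K$ from Lemma 10 for $T$ and $T'$, and fix $N>\max(\kappa,K)$. We construct a play in which every stretch has length $N$. We use two observations about the variables of $T'$.

**(O1)** At a checkpoint, each offered word is a concatenation of at most $\kappa$ letters and of the contents of distinct variables. We say that these variables are *used* for the word. A letter occurring $N$ times in the word occurs in a used variable.

**(O2)** Suppose that a stretch $\alpha^N$ has been read before some checkpoint, and is part of two words $w,w'$ offered at a later checkpoint. Suppose also that, at the earlier checkpoint, only one variable both contains $\alpha$ and holds a factor of $w$ or $w'$. Then, at the later checkpoint, some variable containing $\alpha$ is used for both $w$ and $w'$.

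To prove (O2), note that $T$ creates the letters of a stretch as it reads them. By Lemma 10, $T'$ has created at least $N-K>0$ of the letters $\alpha$ of each word by the earlier checkpoint. The content of the distinguished variable therefore reaches both outputs. Since $T'$ is deterministic and cannot copy, this content lies in one and the same variable just before either query.

We maintain the following invariant: *at each checkpoint I or III, six variables hold non-empty factors of the results of the preceding round.* It holds initially by (O1). Consider round $i$, and write $z=z_{i\bmod2}$.

*Checkpoint I.* The preceding results contain neither $z$ nor letters of $\Lambda$. By (O1), the seventh variable holds a non-empty factor of $z^N$. So exactly one variable contains $z$, and none contains a letter of $\Lambda$. In particular,
$$|g(\gamma)|\le\kappa.\tag{3}$$

*Checkpoint II.* By (O2), a variable containing $z$ is used for both $b^Nz^Nc^N$ and $d^Nz^N$. Its content lies in $z^+$. Variables containing $b$ and $c$ are used for the first word on opposite sides of it, so they are distinct. A variable containing $d$ is used for the second word. This gives four variables, none containing $a_0$ or $a_1$. Two more hold words in $a_0^+$ and $a_1^+$.

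Let $V$ be the seventh variable. Choose the bit $\beta=0$ if $V$ contains $a_1$ but not $a_0$, and $\beta=1$ otherwise. In either case, if $V$ contains $a_\beta$, then it also contains $a_{1-\beta}$.

*The next checkpoint.* The results of round $i$ are
$$w=b^Nz^Nc^Na_\beta^N,\qquad w'=d^Nz^Ne^Na_\beta^N.$$
Neither contains $a_{1-\beta}$. So (O2) applies to $a_\beta$ from checkpoint II, and to $z$ from checkpoint I. Every non-empty common factor of $w$ and $w'$ lies in $z^+$ or $a_\beta^+$. We obtain two variables, with contents in $z^+$ and $a_\beta^+$, that are used for both words.

Variables containing $b$ and $c$ are used for $w$ on opposite sides of the variable holding $z$. The same holds for $d$ and $e$ in $w'$. The former two do not hold factors of $w'$, so they differ from the latter two. These six variables restore the invariant.

*The end of the play.* Each bit $0$ lengthens $g(\gamma)$, and $p$ consecutive bits $1$ make $\gamma$ complete. By (3), the play reaches checkpoint III. Its last bit is $1$ and leaves $g(\gamma)$ unchanged, so (3) still holds.

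By the invariant, only one variable can contain $x$ or $y$. Applying (O1) to $x^Ng(\gamma)y^N$ shows that this variable holds a word in $x^+g(\gamma)y^+$. Likewise it holds a word in $x^+h(\gamma)y^+$. Hence $g(\gamma)=h(\gamma)$. ∎

*Proof of Theorem 5.* For $m=7$, Lemmas 11 and 12 show that $T$ has an equivalent SST with $m$ variables iff the instance is positive.

For $m>7$, begin the play with $m-7$ further stretches over fresh letters, and offer each of them at every checkpoint. They can be stored in $m-7$ variables. Conversely, in the proof of Lemma 12, (O1) gives $m-7$ variables at every checkpoint that hold non-empty words over these letters. The argument then applies to the other seven.

For the second assertion, note that $T$ creates at most $|g_0|$ letters in its last two steps. If $T\equiv_{k,\ell}T'$, the cut at the end of the output gives $\kappa(T')\le k+|g_0|$, whatever $\ell$ is. If a suitable $k$ were computable, Lemma 12 would give a computable bound on the length of a shortest solution of a positive instance. This would decide the correspondence problem. ∎

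**Open questions.** Deterministic minimization remains open for a fixed target of at most six variables. The bounds obtained for Theorem 4 are non-elementary, and we do not determine the complexity of non-deterministic minimization.

## A Pumping periods

This appendix proves Lemma 9.

**Structure of the proof.** Suppose we insert a very high power of a short word into a zone. If the result has a period at most $N$, then Fine–Wilf gives it a short period. Deleting the inserted power shows that the original zone had this short period too. We make such insertions in all zones at once, by induction on a factorization tree. Pumping also creates new zones, and we choose the loops so that these behave like zones already treated.

**Slots, pieces, shapes.** Let $U$ have $n$ variables. In the substitution sequence of each accepting run, delete the letters that do not reach the output, and prepend $\sigma_\varepsilon$. The resulting set $H$ is effectively regular, since an automaton can guess and check which variables reach the output. It has the same outputs as $U$.

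For a non-empty sequence $v$ of substitutions, let $\sigma_v$ be their composition. Write each image as $\sigma_v(X)=c_0X_1c_1\cdots X_jc_j$, where the $c_i$ contain no variables. These words $c_i$ are the *slots* of $v$, and there are at most $2n$ in total. The *zones of $v$* are the zones of its slots.

A slot without $\#$ is a *piece*. A slot with $\#$ has two pieces: the part before its first $\#$, and the part after its last. So $v$ has at most $4n$ pieces.

The *shape* of $v$ consists of its image in the syntactic monoid of $H$, together with $\sigma_v$ in which each slot is replaced by a bit saying whether it contains $\#$. Taking shapes is a morphism into a computable finite monoid $M$. We repeatedly use the following observation.

> $(*)$ Every piece of a product $v_1\cdots v_r$, and every zone not inherited from a single $v_i$, is a concatenation of pieces of the $v_i$, each used at most once. The pattern depends only on the shapes of the $v_i$.

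By Simon's theorem [19], every $v$ has a factorization tree of height at most $9|M|$. Its leaves are single substitutions. Every inner node either has two children, or has at least three children that all have the same idempotent shape.

**Tame words.** Fix $N$ and put $P=(2N)!$. For $1\le B\le N$, call a word $x\in\Gamma^*$:

- *$B$-short* if $|x|\le B$;
- *$B$-saturated* if $\mathsf{per}(x)>N$, or if $\mathsf{per}(x)\le B$ and $|x|\ge2N$;
- *$B$-tame* if it is $B$-short or $B$-saturated.

Each $B$-tame word has a *key*. A short word is its own key. All words with least period greater than $N$ share one special key. For any other tame word $x$, with $p=\mathsf{per}(x)$, the key is $(x[1,p],\,|x|\bmod p)$. The number of keys has a computable bound $\nu(B)$ that does not depend on $N$.

Write $x\sqsubseteq x'$ if $x$ can be obtained from $x'$ by successively deleting factors of length divisible by $P$. This relation is reflexive, transitive and compatible with concatenation.

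**Claim 13.** *The following hold whenever the tameness bounds involved are at most $N$.*

1. *A word with a $B$-saturated factor is $B$-saturated. A product of $j\ge1$ words that are $B$-tame is $jB$-tame.*
2. *If $y$ is non-empty and $B$-tame, then $y^P$ is $B$-saturated.*
3. *If $x\sqsubseteq x'$, the word $x'$ is $B$-tame, and $\mathsf{per}(x)>B$, then $\mathsf{per}(x')>N$.*
4. *If $B$-tame words $x,x'$ have the same key, then for all $\alpha,\beta$, we have $\mathsf{per}(\alpha x\beta)>N$ iff $\mathsf{per}(\alpha x'\beta)>N$.*

*Proof.* (1) Let $x$ be a saturated factor of $y$, and suppose $\mathsf{per}(y)\le N$. Then $\mathsf{per}(x)\le B$ and $|x|\ge2N$, so Fine–Wilf gives $\mathsf{per}(y)\le B$. For the second statement, either all factors are short or one is saturated.

(2) If $y$ is short, then $y^P$ has period $|y|\le B$ and length at least $2N$. Otherwise apply (1).

(3) Otherwise $x'$ has a period $p\le B$. Since $p$ divides $P$, it is also a period of $x$.

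(4) Only keys of the last kind need an argument. Here $x=\pi^i\pi'$ and $x'=\pi^j\pi'$, where $|\pi|=p$, $i,j\ge1$, and $\pi'$ is a prefix of $\pi$. If $\alpha x\beta$ has a period at most $N$, then by Fine–Wilf it has period $p$. Changing the number of copies of $\pi$ preserves this period. The converse is symmetric. ∎

**The constants.** Let $B_0\ge1$ bound the lengths of the slots of the single substitutions occurring in $H$. Define
$$R_h=\nu(B_h)^{8n},\qquad B_{h+1}=12n(R_h+2)B_h,\qquad L=B_{9|M|}.$$
These numbers do not depend on $N$.

Let $\lambda\in H$ have an output all of whose zones have least period greater than $L$. It suffices to treat $N\ge L$. No letter of $\lambda$ is discarded, so every zone of a factor of $\lambda$ is a zone of the output, and has least period greater than $L$.

**Claim 14.** *Let $v$ be a factor of $\lambda$ with a factorization tree of height at most $h\le9|M|$. There is a sequence $v^*$ of the same shape such that:*

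- *(a) each piece $x^*$ of $v^*$ is $B_h$-tame and satisfies $x\sqsubseteq x^*$, where $x$ is the corresponding piece of $v$;*
- *(b) each zone of $v^*$ has least period greater than $N$.*

Lemma 9 follows by taking $v=\lambda$. Indeed, $\lambda^*\in H$ because it has the same shape as $\lambda$. It therefore starts with $\sigma_\varepsilon$, so its output is one of its slots.

*Proof of Claim 14.* We use induction on $h$. For a leaf, take $v^*=v$. Its pieces are $B_0$-short. It has no zones, since they would have a period at most $B_0\le L$.

For the step from $h$ to $h+1$, let $v=v_1\cdots v_r$ be the factorization at the root. Put $u_i=v_i^*$, $B=B_h$ and $R=R_h$.

*Short products.* Consider a product of at most three consecutive $u_i$. By $(*)$ and Claim 13(1), each of its pieces and newly formed zones is $12nB$-tame. It is also above the corresponding word for the $v_i$ in the order $\sqsubseteq$. By Claim 13(3) and induction,
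$$\text{all zones of such a product have least period greater than }N.\tag{4}$$
If $r=2$, we can therefore take $v^*=u_1u_2$. From now on, $r\ge3$ and all $u_i$ have the same idempotent shape.

*Tracks.* We recall the structure of idempotent substitutions (compare [12]). Erasing the letters from $\sigma_{u_i}$ gives a substitution $s$, independent of $i$, with $s\circ s=s$. Call $X$ *persistent* if it occurs in $s(X)$.

If a variable occurs in $s(Y)=s(s(Y))$, then it also occurs in $s(Y')$ for some $Y'$ in $s(Y)$. Since nothing is copied, $Y'=Y$. Hence the image of a non-persistent variable contains no variables. For persistent $X$, we have $\sigma_{u_i}(X)=\alpha_iX\beta_i$, where $\alpha_i$ and $\beta_i$ contain no persistent variables.

It follows that the product $u_1\cdots u_r$ maps a non-persistent $Y$ to $\sigma_{u_r}(Y)$, and a persistent $X$ to
$$\sigma_{u_{r-1}}(\alpha_r)\cdots\sigma_{u_1}(\alpha_2)\;\sigma_{u_1}(X)\;\sigma_{u_1}(\beta_2)\cdots\sigma_{u_{r-1}}(\beta_r).$$
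Each side of $\sigma_{u_1}(X)$ is called a *track*. Read outwards, a track is a sequence of variable-free words $z_2,\dots,z_r$. Here $z_i=z(u_{i-1},u_i)$ concatenates at most $4n$ slots of $u_{i-1}$ and $u_i$ in a fixed pattern. In a given track, either every $z_i$ contains $\#$ or none does. We treat right tracks; left tracks are symmetric.

*The construction.* The key of $u_i$ is the tuple of keys of its pieces. For $i\ge2$, the *colour* of $i$ is the pair of keys of $u_{i-1}$ and $u_i$. There are at most $R$ colours. A *loop* is a pair of indices $2\le i<j<r$ of equal colour.

Obtain $v^*$ from $u_1\cdots u_r$ by inserting, for every loop $(i,j)$, the sequence $(u_{i+1}\cdots u_j)^P$ after the original $u_j$. Insertions at the same place are made in any order. By idempotency, the shape is unchanged. The first two and the last two factors are also unchanged.

Each inserted sequence is preceded by $u_j$ and ends with $u_j$. Its only effect on a track is therefore to insert $y_{ij}^P$, where
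$$y_{ij}=z(u_j,u_{i+1})\,z_{i+2}\cdots z_j.$$

*Verification of (b).* Any three consecutive factors of the new sequence have the same keys as some original triple $u_{a-1},u_a,u_{a+1}$. Indeed, each repetition of $u_{i+1}\cdots u_j$ follows two factors whose keys form the colour of $j$, which is also the colour of $i$. After that repetition, the last two keys again form the colour of $j$. By (4), $(*)$ and Claim 13(4), all zones of these triples have least period greater than $N$.

A track without $\#$ creates no zones. In a track with $\#$, a new zone and its delimiters lie within two consecutive track words, or within the first track word and the adjacent slot of $u_1$. So every zone of $v^*$ is a zone of a single factor or of three consecutive factors. This proves (b).

*Verification of (a).* A piece that involves no $\#$-free track depends only on the first two or the last two factors. It is unchanged by the insertions and consists of at most $8n$ of their pieces. So it satisfies (a).

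Every other piece consists of a piece of $u_1$ and an entire $\#$-free track. The required relation $\sqsubseteq$ follows from induction and $(*)$, since only $P$-th powers have been inserted. It remains to prove tameness.

Each track word is $4nB$-tame. Let $I=\{i\mid 2\le i<r,\ z_i\ne\varepsilon\}$. Keys determine which pieces are empty, so $y_{ij}$ is a product of exactly $|I\cap(i,j]|$ non-empty track words.

Suppose that some loop satisfies $1\le|I\cap(i,j]|\le R$. Then $y_{ij}$ is non-empty and $4nRB$-tame. By Claim 13(2) and (1), the piece containing $y_{ij}^P$ is $B_{h+1}$-saturated.

Suppose there is no such loop. Then $|I|\le R$, since otherwise two of the first $R+1$ elements of $I$ would form one. It follows that $I\cap(i,j]=\emptyset$ for every loop, so nothing is inserted into this track. The piece then consists of one piece of $u_1$ and at most $R+1$ non-empty track words. By Claim 13(1), it is $B_{h+1}$-tame. ∎
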